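\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{ass}[lemma]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n}}
\newcommand{\e}{\epsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\del}{\partial}
\newcommand{\lpsi}{\underline{\psi}}
\newcommand{\inpr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Sharp roundness and singularities for inverse curvature flows]
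{Sharp asymptotical roundness and singularities for inverse curvature flows in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a closed hypersurface of $\R^{n+1}$, $n\geq2$, expand with speed $F^{-p}$, $p>0$, where $F$ is a monotone, $1$-homogeneous curvature function. We prove that every embedded solution which is unbounded approaches a flow of spheres of radius $R$ at the rate $R^{-p(n+2)/n}$, and that this exponent is optimal. Neither concavity of $F$ nor starshapedness or pinching is needed. For $p>1$ and concave $F$ vanishing on the boundary of an arbitrary cone, we give an explicit condition on the initial hypersurface, involving no curvature bounds, under which the solution is embedded and unbounded. Convexity is not enough: for all $n\geq2$ and $p>1$ there are strictly convex hypersurfaces whose flow with speed $H^{-p}$ becomes singular in a bounded region.
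\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper is about smooth solutions $x\colon[0,T^{*})\times M\to\R^{n+1}$ of
\begin{equation}\label{flow}
\dot x=F^{-p}\nu,\qquad 0<p<\infty.
\end{equation}
Here $M$ is closed and connected, $M_{0}=x(0,M)$ is an embedded hypersurface, $\nu$ is the outward normal, $F$ is a function of the principal curvatures of $M_{t}=x(t,M)$, defined on a cone $\Gamma$, and $T^{*}$ is the maximal time of existence.

Suppose that $F$ is concave and vanishes on $\del\Gamma$, that $M_{0}$ is starshaped, and that $\Gamma$ is the positive cone $\Gamma_{+}$ if $p>1$. Then the $M_{t}$ remain starshaped and tend to infinity, by the work of Gerhardt \cite{G90,G14} and Urbas \cite{U90}. In this setting Scheuer \cite[Thm.~1.2]{S16} found a solution $S_{t}$ of \eqref{flow} consisting of spheres, with radii $R_{t}$, such that the Hausdorff distance satisfies
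\begin{equation}\label{old}
\dist(M_{t},S_{t})\leq cR_{t}^{-\frac p2}.
\end{equation}

Our first aim is to find the true exponent in \eqref{old} and to prove the estimate for every embedded flow that reaches infinity. Our second aim is to understand the restriction $\Gamma=\Gamma_{+}$ for $p>1$, which excludes the mean curvature $F=H$. Throughout we assume only the following.

\begin{ass}\label{F}
The cone $\Gamma\subset\R^{n}$ is open, convex and symmetric, and $\Gamma\supset\Gamma_{+}$. The function $F\in C^{\infty}(\Gamma)$ is positive, symmetric and homogeneous of degree $1$, with $\del F/\del\kappa_{i}>0$ and $F(1,\dots,1)=n$.
\end{ass}

A hypersurface is \emph{admissible} if its principal curvatures lie in $\Gamma$. We call a solution \emph{embedded} if every $x(t,\cdot)$ is an embedding, and \emph{unbounded} if $\sup|x|=\infty$. Our main result reads as follows.

\begin{thm}\label{Main}
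Let $n\geq2$, $0<p<\infty$, let $F$ satisfy Assumption \ref{F} and put
\[
\gamma=\frac{p(n+2)}{n}.
\]
For every embedded, unbounded solution of \eqref{flow} there are a point $Q\in\R^{n+1}$, a spherical solution $S_{t}=\del B_{R_{t}}(Q)$, $0\leq t<T^{*}$, with $R_{t}\to\infty$, and a spherical harmonic $Y$ of degree two with the following properties.
\begin{enumerate}[(i)]
\item For all $t\in[0,T^{*})$,
\[
\dist(M_{t},S_{t})\leq cR_{t}^{-\gamma}.
\]
\item For $t$ close to $T^{*}$ the hypersurface $M_{t}$ is strictly convex, and for every $m$ its support function $\bar u$ satisfies
\[
\big\|\bar u(t,\cdot)-R_{t}-\inpr{Q}{\cdot}-R_{t}^{-\gamma}Y\big\|_{C^{m}(\Sn)}\leq c_{m}R_{t}^{-2\gamma}.
\]
\item If $M_{0}$ is an ellipsoid but not a sphere, then $Y\neq0$, and for $t$ close to $T^{*}$ the circumradius of $M_{t}$ exceeds its inradius by at least $c^{-1}R_{t}^{-\gamma}$.
\end{enumerate}
\end{thm}

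All flows in \cite[Thm.~1.2]{S16} are embedded and unbounded, including those starting from ellipsoids. Thus for each $n$, $p$ and $F$ considered there, the exponent $p/2$ can be replaced by $p+2p/n$, and by no larger number.

The second theorem provides solutions to which Theorem \ref{Main} applies when $p>1$ and $\Gamma$ is arbitrary. For $y\neq z$ let
\[
b(y,z)=\frac{|y|^{2}-|z|^{2}}{2|y-z|^{2}}\,(y-z).
\]
This is the point of the perpendicular bisector of $y$ and $z$ nearest to the origin.

\begin{thm}\label{Existence}
Let $0<p<\infty$, let $F$ satisfy Assumption \ref{F}, and suppose that $F$ is concave and extends continuously by zero to $\del\Gamma$. Let $M_{0}$ be the admissible radial graph of a smooth function $u_{0}>0$ on $\Sn$, and let $\Omega_{0}$ be the compact region it bounds. If
\begin{equation}\label{bisector}
b(y,z)\in\Omega_{0}\qquad\text{for all distinct }y,z\in M_{0},
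\end{equation}
then the solution of \eqref{flow} remains a radial graph and is unbounded. Condition \eqref{bisector} holds in each of the following cases:
\begin{enumerate}[(a)]
\item $M_{0}$ is convex and $\max u_{0}\leq\sqrt2\,\min u_{0}$;
\item $|\nabla\log u_{0}|\leq\frac14$ on $\Sn$.
\end{enumerate}
\end{thm}

This covers all powers of $H$ and of the other elementary symmetric functions. The condition does not depend on $p$ or $F$, and it admits nonconvex hypersurfaces. One might hope to replace it by convexity alone. The third theorem shows that this is impossible.

\begin{thm}\label{Singular}
Let $n\geq2$, $p>1$ and $F=H$ on $\Gamma=\{H>0\}$. There is a smooth, closed, strictly convex hypersurface $M_{0}\subset\R^{n+1}$ such that the maximal solution of \eqref{flow} is embedded and bounded. It satisfies $T^{*}<\infty$ and
\[
\liminf_{t\to T^{*}}\,\min_{M_{t}}H=0.
\]
\end{thm}

The example is a thin convex body on which two almost round bubbles grow. If the flow stayed smooth, they would come arbitrarily close to each other while the neck between them remained thin. A catenoid shows that this cannot happen.

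Let us relate these results to earlier work. For the inverse Gauss curvature flow in $\R^{3}$, convergence to a flow of spheres is due to Schn\"urer \cite{Sch06}, who also discusses the optimal rate to be expected. Apart from \cite{S16}, the work closest to ours is by Kr\"oner and Scheuer \cite{KS19}. For $p>1$ and without concavity they prove \eqref{old}, with the same exponent, provided $\|A\|^{2}-\frac1nH^{2}<c_{0}H^{2}$ on $M_{0}$ for a small $c_{0}=c_{0}(F,n,p)$. They also show that the flow by $H^{-p}$ can lose convexity. That is a short time statement, which leaves open whether the flow reaches infinity. For $p\leq1$, nonconcave $F$ were treated by Li, Wang and Wei \cite{LWW19} and by Wei \cite{W19}. Theorem \ref{Main} applies to the Euclidean flows in all of these papers. We know of no earlier improvement of \eqref{old} for these flows in general, and of no earlier result on whether unpinched closed hypersurfaces reach infinity under the flow by $H^{-p}$, $p>1$.

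Several of our tools are borrowed. Aleksandrov reflection for flows is due to Chow and Gulliver \cite{CG01}. Harvie \cite{H19} used it to show that the inverse mean curvature flow eventually becomes starshaped. Condition \eqref{bisector} is a direction dependent form of the $\rho$-reflection property of Feldman and Kim \cite{FK14}. Concavity is avoided by means of Wang's parabolic version \cite{Wa13} of Savin's small perturbation theorem \cite{Sa07}. Once the flow is smoothly close to a sphere, the expansion follows by the usual linearisation method. The obstruction behind Theorem \ref{Singular} is known for $p=1$ from the two-spheres example of Huisken and Ilmanen \cite{HI01} and from Harvie's examples of spherical topology \cite{H19}, which are not starshaped. What is new is that for $p>1$ such a configuration develops out of convex data. To see that the bubbles are round we adapt the reflection argument of Risa and Sinestrari \cite{RS20} for flows coming out of a point.

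%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and definitions}

We write $A=(h_{ij})$ for the second fundamental form, with the sign that makes it positive on spheres, and $\kappa_{1}\leq\dots\leq\kappa_{n}$ for its eigenvalues. The support function is $\bar u=\inpr{x}{\nu}$. On a strictly convex hypersurface it is also regarded as a function of $\nu\in\Sn$. Euclidean derivatives are denoted by $D$, covariant derivatives by $\nabla$ or a semicolon, and $\tr_{M}$ is the trace over the tangent space of $M_{t}$. Constants $c$ may change from line to line. Except in Section \ref{SecSing}, they may depend on $n$, $p$, $F$ and $M_{0}$.

For an embedded solution, $\Omega_{t}$ is the compact region bounded by $M_{t}$. As the speed is positive,
\begin{equation}\label{nested}
\Omega_{s}\subset\inn\Omega_{t}\qquad\text{for }s<t.
\end{equation}
If $x$ is a solution and $\lambda>0$, then so is $\lambda x(\lambda^{p-1}t,\cdot)$. The radius of a spherical solution obeys $\dot R=n^{-p}R^{p}$.

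\subsection*{Contact points}
Let $E_{t}$ and $E'_{t}$ be moving regions with $C^{2}$ boundaries. Suppose that $y\in\del E_{t_{0}}\cap\del E'_{t_{0}}$ and that $E_{t}\subset E'_{t}$ near $y$ for $t\leq t_{0}$. Then at this \emph{contact point} the second fundamental forms and outward speeds satisfy
\begin{equation}\label{contact}
A\geq A',\qquad V\geq V'.
\end{equation}
If both boundaries are admissible, the first inequality gives $F\geq F'$. This underlies the usual comparison principle, by which inclusions between embedded solutions are preserved.

\subsection*{Evolution equations}
Put $\psi=F^{-p}$, $F^{ij}=\del F/\del h_{ij}$ and
\[
a^{ij}=pF^{-p-1}F^{ij},\qquad \mc L=\frac{d}{dt}-a^{ij}\nabla_{i}\nabla_{j},\qquad \mc A=a^{ij}h_{ik}h^{k}_{j}.
\]
With $\Phi=-F^{-p}$ one has, cf.\ \cite[Ch.~2.3, 2.4]{G06},
\begin{align}
\mc L\psi&=\mc A\psi,\label{Evpsi}\\
\mc L\bar u&=\mc A\bar u+(1-p)\psi,\label{Evu}\\
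\mc Lh^{i}_{j}&=\mc Ah^{i}_{j}-(p+1)\psi h^{i}_{k}h^{k}_{j}+\Phi^{kl,rs}h_{kl;j}{h_{rs;}}^{i}.\label{Evh}
\end{align}
Since $x_{;ij}=-h_{ij}\nu$ and $a^{ij}h_{ij}=p\psi$, a function $f(t,x)$ on the ambient space satisfies
\begin{equation}\label{Evf}
\mc Lf=\del_{t}f+(1+p)\psi\,\del_{\nu}f-a^{ij}D^{2}f(x_{i},x_{j}).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reflection and regularity estimates}

In this section $x$ is an embedded solution under Assumption \ref{F}. We begin with a version of the reflection principle of \cite{CG01}. It and its corollary also hold for $n=1$.

\begin{lemma}\label{Reflection}
Let $\sigma$ be the reflection in a hyperplane and let $G\subset\R^{n+1}$ be closed. Suppose that $\sigma(\Omega_{0}\cap G)\subset\Omega_{0}$, and that $\sigma(\Omega_{t}\cap\del G)\subset\Omega_{t}$ for all $t$. Then $\sigma(\Omega_{t}\cap G)\subset\Omega_{t}$ for all $t$.
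\end{lemma}

The condition on $\del G$ is automatic if $G$ is a half-space bounded by the hyperplane.

\begin{proof}
Let $\theta>0$ and $t'=(1+\theta)t+\theta$. We claim that $\sigma(\Omega_{t}\cap G)\subset\inn\Omega_{t'}$ as long as $t'<T^{*}$. By \eqref{nested} this is true for $t=0$, and it never fails at a point of $\del G$. So at a first time of failure $\sigma M_{t}$ touches $M_{t'}$ from inside. There \eqref{contact} gives $F\geq F'$ and $F^{-p}\geq(1+\theta)(F')^{-p}$, which is absurd. Now let $\theta\to0$.
\end{proof}

\begin{cor}\label{Cone}
Let $K\supset\Omega_{0}$ be compact and convex.
\begin{enumerate}[(i)]
\item If $y\in\Omega_{t}$ and $|y'-k|\leq|y-k|$ for all $k\in K$, then $y'\in\Omega_{t}$.
\item At $y\in M_{t}\setminus K$ we have $\nu=\lambda(y-k)$ for some $\lambda>0$ and $k\in K$.
\item If $\Omega_{0}\subset\bar B_{\rho}(0)$ and $y\in\Omega_{t}$, then $\Omega_{t}$ contains every $y'$ with $|y'|\leq|y|-2\rho$.
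\end{enumerate}
\end{cor}

\begin{proof}
For (i) apply Lemma \ref{Reflection} to the half-space which contains $y$ and is bounded by the bisector of $y$ and $y'$. Its interior misses $\Omega_{0}$. Statement (iii) is a special case of (i). If $\inpr{y-k}{e}>0$ for all $k\in K$, then (i) gives $y-se\in\Omega_{t}$ for small $s>0$, hence $\inpr{\nu}{e}\geq0$. These vectors $e$ are dense in the dual of the closed convex cone generated by $y-K$. So $\nu$ belongs to that cone, which is (ii).
\end{proof}

Now let the solution be unbounded. By Corollary \ref{Cone} the $\Omega_{t}$ exhaust $\R^{n+1}$, and $\bar u>0$ for $t$ close to $T^{*}$. For such $t$ the hypersurface $M_{t}$ is the radial graph of a function $u(t,\cdot)$ with
\begin{equation}\label{osc}
\osc u(t,\cdot)\leq2\rho,\qquad \min u(t,\cdot)\to\infty.
\end{equation}
This function solves
\begin{equation}\label{scalar}
\del_{t}u=\mc G[u]:=\sqrt{1+|\nabla\log u|^{2}}\;F^{-p}.
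\end{equation}
Derivative estimates come from the following result, in which $C_{r}=(-r^{2},0]\times B_{r}$.

\begin{thm}[Wang {\cite[Cor.~1.2]{Wa13}}]\label{Wang}
Let $G(X,q,z,y,t)$ be continuous and nondecreasing in the symmetric matrix $X$, and let $\varphi\in C^{\infty}(\bar C_{1})$ solve $\del_{t}\varphi=G(D^{2}\varphi,D\varphi,\varphi,y,t)$. Suppose that $G$ is smooth and uniformly elliptic on a neighbourhood $\mc U$ of the set of $2$-jets of $\varphi$. For $\alpha\in(0,1)$ and small $\delta>0$ there are $\mu,C>0$, depending only on $n$, $\alpha$, $\delta$, $\varphi$ and $G_{|\mc U}$, such that every solution $u$ in $C_{1}$ with $|u-\varphi|\leq\mu$ satisfies, in the parabolic norms,
\[
\|u-\varphi\|_{C^{2}(C_{1/2})}\leq\delta,\qquad\|u-\varphi\|_{C^{2,\alpha}(C_{1/2})}\leq C.
\]
\end{thm}

\begin{rem}\label{Extension}
The theorem applies to smooth admissible solutions of \eqref{scalar} on compact time intervals, although $F$ is not defined everywhere. Indeed, let $\mc C$ be a compact, $O(n)$-invariant set of admissible symmetric matrices. Choose it to contain the Weingarten maps of the solution and a fixed neighbourhood of those of $\varphi$. Let $\lambda_{+}$ denote the positive part of the largest eigenvalue and put
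\[
\Psi(A)=\min_{B\in\mc C}\big(F^{-p}(B)+L\lambda_{+}(B-A)\big).
\]
This function is continuous and nonincreasing on all symmetric matrices. For $A,B\in\mc C$ and $\lambda=\lambda_{+}(B-A)$ we have
\[
F^{-p}(B)\geq F^{-p}(A+\lambda\id)\geq F^{-p}(A)-L\lambda
\]
if $L$ is large. Hence $\Psi=F^{-p}$ on $\mc C$, and we may replace $F^{-p}$ by $\Psi$. The constants $\mu$ and $C$ depend neither on $\mc C$ nor on $L$.
\end{rem}

\begin{prop}\label{Regularity}
For an embedded, unbounded solution and $t$ close to $T^{*}$,
\[
\|u(t,\cdot)-\min u(t,\cdot)\|_{C^{m}(\Sn)}\leq c_{m}\qquad\text{for all }m.
\]
In particular $M_{t}$ is eventually strictly convex.
\end{prop}

\begin{proof}
Fix $s_{0}>0$ such that the spherical solution of initial radius $2$ exists on $[0,s_{0}]$. Let $\Theta(s)$ be the radius of the one with $\Theta(0)=1$. For $t_{0}$ close to $T^{*}$ put $r_{0}=\min u(t_{0},\cdot)$ and
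\[
\tilde u(s,\cdot)=r_{0}^{-1}u(t_{0}+r_{0}^{1-p}s,\cdot).
\]
This function solves \eqref{scalar}. By \eqref{osc} it lies between the spherical solutions of initial radii $1$ and $1+2\rho/r_{0}\leq2$. As the flow is unbounded, $\tilde u$ is therefore defined on all of $[0,s_{0}]$, and $|\tilde u-\Theta|\leq c/r_{0}$ there.

For large $r_{0}$ we apply Theorem \ref{Wang} with $\varphi=\Theta$ in finitely many coordinate cylinders. On $[s_{0}/2,s_{0}]\times\Sn$ we obtain a uniform $C^{2,\alpha}$ bound, and the $2$-jets of $\tilde u$ stay in a fixed compact set on which \eqref{scalar} is smooth and uniformly parabolic. Schauder theory then bounds all derivatives of $\tilde u$ for $s\geq3s_{0}/4$. Thus $\tilde u-\Theta$ solves a homogeneous linear parabolic equation with uniformly smooth coefficients, and
\[
\|\tilde u(s_{0},\cdot)-\Theta(s_{0})\|_{C^{m}}\leq c_{m}/r_{0}.
\]
This is the claim at time $t_{0}+r_{0}^{1-p}s_{0}$. By continuity in $t_{0}$, every time close to $T^{*}$ has this form.
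\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sharp oscillation decay}

We now prove Theorem \ref{Main}. For functions on $\Sn$ the symbol $O(\cdot)$ refers to every $C^{m}$ norm.

\begin{proof}[Proof of Theorem \ref{Main} (i) and (ii)]
For $t$ close to $T^{*}$ write
\[
\bar u(t,\xi)=\varrho(t)+\inpr{q(t)}{\xi}+\varrho(t)\,\omega(t,\xi),
\]
where $\omega$ is $L^{2}$-orthogonal to the spherical harmonics of degree $0$ and $1$. By Proposition \ref{Regularity}, the Gauss map differs from the radial projection by $O(1/\min u)$. Hence $|\varrho-\min u|\leq c$ and $\omega=O(\varrho^{-1})$.

The principal radii are the eigenvalues of $\varrho(\id+B)$, where $B=\nabla^{2}\omega+\omega\id$. Since $\del F/\del\kappa_{i}=1$ at $(1,\dots,1)$,
\[
\del_{t}\bar u=F^{-p}=n^{-p}\varrho^{p}\Big(1+\frac pn(\Delta+n)\omega+N\Big),
\]
where $N$ is a smooth function of $B$ vanishing to second order at $B=0$. Split $N=N_{0}+N_{1}+N_{\perp}$ into its components of degree $0$, $1$ and at least $2$. Introduce a new time by $d\tau=n^{-p}\varrho^{p-1}dt$. Then
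\begin{equation}\label{system}
\begin{gathered}
\del_{\tau}\log\varrho=1+N_{0},\qquad \inpr{\del_{\tau}q}{\cdot}=\varrho N_{1},\\
\del_{\tau}\omega=\frac pn(\Delta+n)\omega-\omega+(N_{\perp}-N_{0}\omega).
\end{gathered}
\end{equation}
As $N=O(\varrho^{-2})$ and $\varrho\to\infty$, we see that $\tau\to\infty$ and that $\log\varrho-\tau$ converges. We normalise $\tau$ so that the limit is zero.

On harmonics of degree $k$ the linear part of the last equation is multiplication by $-(1+\gamma_{k})$, where
\[
\gamma_{k}=\frac pn(k-1)(k+n),\qquad\gamma_{2}=\gamma,\qquad\gamma_{3}>2\gamma.
\]
Suppose that $\omega=O(e^{-\beta\tau})$ with $\beta>0$. Then $N_{\perp}-N_{0}\omega=O(e^{-2\beta\tau})$. Duhamel's formula in the Sobolev spaces $H^{m}(\Sn)$ gives $\omega=O(e^{-\min(2\beta,1+\gamma)\tau})$, provided $2\beta\neq1+\gamma$, which can be arranged by decreasing $\beta$ slightly. Starting from $\beta=1$, after finitely many steps we reach
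\begin{equation}\label{Ndecay}
\omega=O(e^{-(1+\gamma)\tau}),\qquad N=O(e^{-(2+2\gamma)\tau}).
\end{equation}
We use Duhamel's formula once more, separately in degree $2$ and in degrees at least $3$. This yields a harmonic $Y$ of degree two with
\[
\omega=e^{-(1+\gamma)\tau}Y+O(e^{-(1+2\gamma)\tau}).
\]
The first two equations in \eqref{system} give $\log\varrho-\tau=O(\varrho^{-2-2\gamma})$ and $q=Q+O(\varrho^{-1-2\gamma})$ for some $Q$. Altogether
\begin{equation}\label{expansion}
\bar u=\varrho+\inpr{Q}{\cdot}+\varrho^{-\gamma}Y+O(\varrho^{-2\gamma}).
\end{equation}

It remains to replace $\varrho$ by the radius of a spherical solution. Let $\mc T(r)=\int_{1}^{r}n^{p}s^{-p}ds$. Then $\frac{d}{dt}(\mc T(\varrho)-t)=N_{0}$, so by \eqref{Ndecay} there is a constant $c_{*}$ with
\begin{equation}\label{clock}
\mc T(\varrho)=t+c_{*}+O(\varrho^{-1-p-2\gamma}).
\end{equation}
In particular $\mc T(\infty)=T^{*}+c_{*}$. If $\Omega_{0}$ contains a ball of radius $r$, the comparison principle gives $\mc T(\varrho)\geq t+\mc T(r)$, hence $c_{*}\geq\mc T(r)$. Therefore $R_{t}=\mc T^{-1}(t+c_{*})$ is defined on all of $[0,T^{*})$. It is the radius of a spherical solution, and \eqref{clock} shows that $|\varrho-R_{t}|\leq c\varrho^{-1-2\gamma}$. Now (ii) follows from \eqref{expansion}.

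By (ii), for late times $\Omega_{t}$ lies between the balls about $Q$ of radii $R_{t}\pm cR_{t}^{-\gamma}$. This gives (i), after enlarging $c$ to cover a compact time interval.
\end{proof}

For ellipsoids a symmetry prevents the term of degree two from vanishing.

\begin{proof}[Proof of Theorem \ref{Main} (iii)]
Let $\Omega_{0}=\{\sum y_{i}^{2}/a_{i}^{2}\leq1\}$ with $a_{1}>a_{2}$. By uniqueness, the flow is invariant under changing the signs of coordinates. Let $\sigma$ interchange $y_{1}$ and $y_{2}$, and let $G=\{|y_{2}|\geq|y_{1}|\}$. Then $\sigma(\Omega_{0}\cap G)\subset\Omega_{0}$, and on $\del G$ the map $\sigma$ only changes signs of coordinates. Lemma \ref{Reflection} gives
\begin{equation}\label{wedge}
\sigma(\Omega_{t}\cap G)\subset\Omega_{t}.
\end{equation}

By symmetry, the trajectory starting at $a_{i}e_{i}$ has the form $a_{i}(t)e_{i}$. Suppose that $a_{1}(t_{0})=a_{2}(t_{0})$ for a first time $t_{0}>0$. By \eqref{wedge}, near $a_{1}(t_{0})e_{1}$ the flows $\sigma M_{t}$ and $M_{t}$ are ordered graphs, and they touch at time $t_{0}$. By the strong maximum principle they coincide near this point at slightly earlier times, contradicting the choice of $t_{0}$. So $a_{1}(t)>a_{2}(t)$ for all $t$.

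For late times put $f=u-u\circ\sigma$ and $\phi=\xi_{1}^{2}-\xi_{2}^{2}$. We have shown that $f\phi\geq0$ and $f(t,e_{1})>0$. Hence
\[
I=\int_{\Sn}f\phi>0.
\]
By \eqref{scalar}, $\del_{t}f$ is obtained by applying $\int_{0}^{1}d\mc G[su+(1-s)u\circ\sigma]\,ds$ to $f$. This operator commutes with $\sigma$ and with the sign changes. Moreover $\mc G$ is homogeneous of degree $p$, and $u/R_{t}=1+O(R_{t}^{-1})$. In the time $\tau=\log R_{t}$ we therefore have
\[
\del_{\tau}f=\frac pn(\Delta+n)f+\mc Ef,
\]
where $\mc E$ is a second order operator with the same symmetries and with coefficients $O(e^{-\tau})$.

Let $\mc E^{*}$ be its adjoint. Like $\phi$, the function $\mc E^{*}\phi$ is odd under the reflections in the orthogonal hyperplanes $\{\xi_{1}=\xi_{2}\}$ and $\{\xi_{1}=-\xi_{2}\}$. Extend it to $\R^{n+1}$ by a radial cutoff and integrate its mixed second derivative, starting from these hyperplanes. We find
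\[
|\mc E^{*}\phi|\leq c\|\mc E^{*}\phi\|_{C^{2}}\,|\xi_{1}-\xi_{2}|\,|\xi_{1}+\xi_{2}|\leq ce^{-\tau}|\phi|.
\]
Since $|f||\phi|=f\phi$, it follows that $\del_{\tau}I\geq-(\gamma+ce^{-\tau})I$. Thus $I\geq c^{-1}R_{t}^{-\gamma}$, and so $\osc u\geq c^{-1}R_{t}^{-\gamma}$. For a centrally symmetric convex body, $\osc u$ equals circumradius minus inradius. If $Y$ vanished, this difference would be at most $cR_{t}^{-2\gamma}$ by (ii). Hence $Y\neq0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Expansion to infinity}\label{SecEx}

In this section $F$ is as in Theorem \ref{Existence}. By concavity and homogeneity, $F\leq H$ and $F^{ij}g_{ij}\geq n$. We allow $n=1$, where $F=\kappa$ on $(0,\infty)$, because this case is needed later. The first lemma is the usual continuation argument, cf.\ \cite{G90,G14}.

\begin{lemma}\label{Continuation}
If $T^{*}<\infty$, then $\psi$ is unbounded.
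\end{lemma}

\begin{proof}
By \eqref{Evpsi}, $\psi\geq\min_{M_{0}}\psi$. At a maximum of $\kappa_{n}/\psi$ we may, as usual, compute with $h^{n}_{n}$ in place of $\kappa_{n}$. Since $\Phi$ is concave, \eqref{Evpsi} and \eqref{Evh} give $\mc L\log(h^{n}_{n}/\psi)\leq-(p+1)\psi\kappa_{n}<0$ there. Thus $\kappa_{n}\leq c\psi$.

Suppose that $\psi$ is bounded. Then $\kappa_{n}\leq c$ and $H\geq F\geq c^{-1}$, so the principal curvatures stay in a compact subset of $\Gamma$. Local graph representations then solve a uniformly parabolic concave equation. The estimates of Krylov \cite{K87} and Schauder give a smooth admissible limit as $t\to T^{*}$, and the flow extends, a contradiction.
\end{proof}

We bound the speed without using convexity. The test function combines the one in \cite[Lemma~3.10]{G14} with Tso's shift of the support function \cite{T85}.

\begin{lemma}\label{Speed}
If $\bar u\geq2\alpha>0$ and $|x|\leq\ell$ on $[0,T^{*})\times M$, then $\psi$ is bounded.
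\end{lemma}

\begin{proof}
For $\beta>0$ let
\[
w=\log\psi-\log(\bar u-\alpha)+\frac\beta2|x|^{2}.
\]
Suppose that the maximum of $w$ over $[0,T]\times M$, $T<T^{*}$, is attained at a positive time. Take an orthonormal principal frame $e_{i}$ there and put $\xi_{i}=\inpr{x}{e_{i}}$. Then
\[
\nabla_{i}\log(\bar u-\alpha)=\frac{\kappa_{i}\xi_{i}}{\bar u-\alpha},\qquad
\nabla_{i}\log\psi=\frac{\kappa_{i}\xi_{i}}{\bar u-\alpha}-\beta\xi_{i}.
\]
From \eqref{Evpsi}, \eqref{Evu} and \eqref{Evf} we obtain
\begin{align*}
0\leq\mc Lw&\leq\sum_{i}a^{ii}\Big(-\frac{\alpha\kappa_{i}^{2}+2\beta\xi_{i}^{2}\kappa_{i}}{\bar u-\alpha}+\beta^{2}\xi_{i}^{2}-\beta\Big)+c\psi\\
&\leq\Big(\frac{\beta^{2}\ell^{4}}{\alpha^{2}}+\beta^{2}\ell^{2}-\beta\Big)\sum_{i}a^{ii}+c\psi.
\end{align*}
Fix $\beta$ so small that the last bracket is at most $-\beta/2$. As $\sum a^{ii}\geq np\psi/F$, we get $F\geq c^{-1}$ at this point. This bounds $w$, and hence $\psi$, independently of $T$.
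\end{proof}

\begin{proof}[Proof of Theorem \ref{Existence}]
Let $e\in\Sn$ and $\lambda>u_{0}(e)$. Put $G=\{\inpr{\cdot}{e}\geq\lambda\}$ and let $\sigma$ be the reflection in $\del G$. We claim that $\sigma(\Omega_{0}\cap G)\subset\Omega_{0}$. Otherwise there is $y\in\inn\Omega_{0}\cap\inn G$ with $\sigma y\notin\Omega_{0}$. The line $y+\R e$ then meets $M_{0}$ in a point $y_{1}$ beyond $y$ and in a point $y_{2}$ strictly between $\sigma y$ and $y$. Hence $b(y_{1},y_{2})=\lambda'e$ with $\lambda'>\lambda$, contrary to \eqref{bisector}.

Let $[0,T')$ be the maximal interval on which $\bar u>0$. On it the $M_{t}$ are radial graphs, so Lemma \ref{Reflection} applies to these half-spaces. Taking $\lambda$ slightly below $\inpr{y}{e}$ we see that
\begin{equation}\label{normal}
y\in M_{t},\quad\inpr{y}{e}>u_{0}(e)\quad\Longrightarrow\quad\inpr{\nu(y)}{e}\geq0.
\end{equation}
Suppose that $|x|$ is bounded on $[0,T')$, and fix $t_{0}\in(0,T')$. By \eqref{nested} there is $\delta>0$ such that $|y|\geq u_{0}(y/|y|)+\delta$ for $y\in M_{t}$, $t\geq t_{0}$. Hence there is a fixed $\theta>0$ such that \eqref{normal} applies to all $e$ making an angle at most $\theta$ with $y$. This means $\bar u\geq|y|\sin\theta$. So $\bar u$ has a positive lower bound on $[0,T')$, which forces $T'=T^{*}$. Comparison with an enclosed sphere gives $T^{*}<\infty$. Now Lemmas \ref{Continuation} and \ref{Speed} contradict each other. Therefore $|x|$ is unbounded on $[0,T')$, and in particular $T'=T^{*}$.

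It remains to check (a) and (b). We scale so that $\min u_{0}=1$ and show that $|b(y,z)|\leq1$ for distinct $y,z\in M_{0}$ with $|y|\geq|z|$.

In case (a) put $e=(y-z)/|y-z|$, so that $|b|=\frac12\inpr{y+z}{e}$. If the line through $y$ and $z$ misses $B_{1}(0)$, then $|b|\leq\inpr{y}{e}\leq(|y|^{2}-1)^{1/2}\leq1$. Otherwise, by convexity, its point nearest to the origin lies between $z$ and $y$. Then $\inpr{z}{e}\leq0$ and $|b|\leq|y|/2\leq1$.

In case (b) write $|y|=me^{\alpha}$ and $|z|=me^{-\alpha}$, and let $\theta$ be the angle between $y$ and $z$. Then $0\leq\alpha\leq\theta/8$, hence $\sinh\alpha\leq\sinh(\pi/8)\sin(\theta/2)$. Also $m\cosh\alpha\leq\max u_{0}\leq e^{\pi/4}$. Thus
\[
|b|=\frac{m\cosh\alpha\,\sinh\alpha}{\sqrt{\sinh^{2}\alpha+\sin^{2}(\theta/2)}}\leq e^{\pi/4}\tanh\frac\pi8<1.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
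\section{Singularities from convex initial hypersurfaces}\label{SecSing}

From now on $F=H$ and $p>1$. First we rule out self-intersections.

\begin{lemma}\label{Embedded}
If $M_{0}$ is convex, then the maximal solution is embedded.
\end{lemma}

\begin{proof}
Otherwise there are a first time $t_{0}$ and points $\xi_{1}\neq\xi_{2}$ with $x(t_{0},\xi_{1})=x(t_{0},\xi_{2})=y$. By \eqref{nested}, $y\notin\Omega_{0}$ and $x$ is injective on $[0,t_{0})\times M$. By Corollary \ref{Cone} (ii) and continuity, both normals at $y$ lie in the cone generated by $y-\Omega_{0}$. So they have positive inner product with a common vector $e$. Since $x$ is a local diffeomorphism near each $(t_{0},\xi_{i})$, the point $y-se$ has two preimages in $[0,t_{0})\times M$ for small $s>0$. This is a contradiction.
\end{proof}

\subsection*{The initial hypersurfaces}
For $|s|\leq\frac1{10}$ let $K_{s}\subset\R^{2}$ be the smooth, strictly convex body with support function $1+s\cos2\theta$. By Theorem \ref{Existence} (a) with $n=1$ and Corollary \ref{Cone}, its flow with speed $\kappa^{-p}$ exhausts the plane. Let $T(s)$ be the time of existence. The function $T$ is even, and it is continuous by comparison and scaling.

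The support function of the curves solves $\del_{t}\bar u=(\bar u''+\bar u)^{p}$. By Jensen's inequality its mean value $\varrho$ satisfies $\dot\varrho\geq\varrho^{p}$, with strict inequality at $t=0$ if $s\neq0$. As $\varrho(0)=1$, we get $T(s)<T(0)=\frac{1}{p-1}$ for $s\neq0$. Let $s_{*}>0$ be the smallest point at which $T$ attains its minimum $T_{*}$ over $[0,\frac1{10}]$. Then
\begin{equation}\label{Tstar}
T(s)>T_{*}=T(\pm s_{*})\qquad\text{for }|s|<s_{*}.
\end{equation}

Write points of $\R^{n+1}$ as $x=(z,y)\in\R^{n-1}\times\R^{2}$, and put $r=|y|$ and $P=(e_{1},0)$. The body
\[
\mc K=\{(z,y)\colon|z|\leq1,\ y\in K_{s_{*}z_{1}}\}
\]
is convex, because the support function of $K_{s_{*}z_{1}}$ is affine in $z$. It is invariant under the isometry $J$ which reverses $z_{1}$ and rotates $y$ by $\pi/2$. Choose smooth, strictly convex, $J$-invariant bodies $\mc K_{\e}$ with $\mc K\subset\mc K_{\e}\subset\{|z|<2,\ |y|<2\}$ and $\mc K_{\e}\to\mc K$ as $\e\to0$. For instance, mollify the support function and add a small ball. Our initial body is
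\[
\Omega_{0}=\{(z,\e y)\colon(z,y)\in\mc K_{\e}\}.
\]
We will show that its flow is bounded for all small $\e$.

\emph{For the rest of this section we assume, on the contrary, that the flow is unbounded for a sequence $\e\to0$.} The dependence of $\Omega_{t}$ on $\e$ is suppressed, and constants are independent of $\e$.

Let $T_{\e}<\infty$ be the time of existence. The $\Omega_{t}$ exhaust $\R^{n+1}$, so comparison with the cylinders $\{r=\mathrm{const}\}$ gives $T_{\e}\geq(2\e)^{1-p}/(p-1)$. Define the remaining time by
\[
v_{\e}=T_{\e}-t\ \text{ on }M_{t},\qquad v_{\e}=T_{\e}\ \text{ on }\Omega_{0}.
\]
Then $\{v_{\e}\geq s\}=\Omega_{T_{\e}-s}$, we have $|Dv_{\e}|=H^{p}$ outside $\Omega_{0}$, and $v_{\e}\to0$ at infinity.

We record three consequences of Corollary \ref{Cone}. Since $r\leq2\e$ on $\Omega_{0}$, part (i) gives
\begin{equation}\label{monotone}
v_{\e}(z,y')\geq v_{\e}(z,y)\qquad\text{if }|y'|\leq|y|-4\e.
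\end{equation}
Let $\nu_{r}$ and $\nu_{\theta}$ be the radial and angular components of $\nu$ in the $y$-plane. Part (ii) gives $|\nu_{\theta}|\leq2\e\lambda$ and $\nu_{r}\geq(r-2\e)\lambda$. Therefore
\begin{equation}\label{logr}
\tr_{M}D^{2}\log r=\frac{\nu_{r}^{2}-\nu_{\theta}^{2}}{r^{2}}\geq\frac{\nu_{r}^{2}}{2r^{2}}\qquad\text{on }M_{t}\cap\{r\geq6\e\}.
\end{equation}
Finally, if $x\in M_{t}$, then $\Omega_{t}\subset\bar B_{|x|+6}(0)$ by part (iii). Comparison with this ball gives
\begin{equation}\label{positive}
v_{\e}(x)\geq\frac{n^{p}}{p-1}(|x|+6)^{1-p}\qquad\text{for }x\notin\Omega_{0}.
\end{equation}

\subsection*{Formation of two bubbles}
Lower bounds for the speed are obtained as follows. Let $\lpsi(t,x)$ be a function on the ambient space, smooth where it is positive, and suppose that $\psi-\lpsi$ reaches zero from above for the first time. Then $\mc L(\psi-\lpsi)\leq0$ at that point. By \eqref{Evpsi}, \eqref{Evf}, $\|A\|^{2}\geq H^{2}/n$ and $1+p\leq2p$, this implies
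\begin{equation}\label{touch}
0\geq\frac{H^{2}}{n}-\frac{H^{p+1}}{p}\frac{\del_{t}\lpsi}{\lpsi}-2H\frac{|\del_{\nu}\lpsi|}{\lpsi}+\frac{\tr_{M}D^{2}\lpsi}{\lpsi}.
\end{equation}
The first application is an analogue of the local estimate for $H$ in \cite{HI01}.

\begin{lemma}\label{Universal}
Let $d$ be the distance from $\Omega_{0}$. Outside $\Omega_{0}$ we have $|Dv_{\e}|\leq cd^{-p}$ and $v_{\e}\leq cd^{1-p}$. In particular, for $0<s\leq\min(T_{\e},\e^{1-p})$,
\begin{equation}\label{Lambda}
\max(d,r)\leq\Lambda(s):=c_{1}s^{-\frac1{p-1}}\qquad\text{on }\Omega_{T_{\e}-s}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\lpsi=(d/(3np))^{p}$ is convex and vanishes on $M_{0}$. At a first zero of $\psi-\lpsi$ we would have $H=3np/d$ and $|\del_{\nu}\lpsi|/\lpsi\leq H/(3n)$, contradicting \eqref{touch}. So $H\leq3np/d$. The bound for $v_{\e}$ follows by integrating along the normal rays of $M_{0}$. For \eqref{Lambda} use $r\leq d+2\e$.
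\end{proof}

On the time scale $\e^{1-p}$ the cross sections evolve almost independently. By \eqref{Tstar}, those near $\pm P$ become large first.

\begin{lemma}\label{Thin}
For every $\delta\in(0,1)$ there is $r_{1}$ with the following property. For every sufficiently small $\eta>0$ and all small $\e$, depending on $\eta$,
\[
r<r_{1}\e\qquad\text{on }\Omega_{T_{\e}-\eta\e^{1-p}}\cap\{|z_{1}|\leq1-\delta\}.
\]
\end{lemma}

\begin{proof}
Put $\tilde T_{\e}=\e^{p-1}T_{\e}$ and $\tilde\Omega_{t}=\{(z,y)\colon(z,\e y)\in\Omega_{\e^{1-p}t}\}$. These regions start from $\mc K_{\e}$ and move by \eqref{flow} in the flat metric $\e^{-2}dz^{2}+dy^{2}$.

For a dilate $K$ of some $K_{s}$, let $T_{K}$ be the time of existence of its planar flow. Let $W_{K}(y)$ be the time at which this flow reaches $y$, with $W_{K}=0$ on $K$, and let $\kappa(y)>0$ be the curvature of the curve through $y$. Consider
\[
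\varphi=\beta W_{K}(y)+g(z),
\]
where $\beta>0$ and $g$ is smooth. On compact subsets of $\{y\notin\inn K\}$, the hypersurfaces $\{\varphi=t\}$ have mean curvature $\kappa+O(\e^{2})$ and speed $\beta^{-1}\kappa^{-p}+O(\e^{2})$ in the above metric. So for small $\e$, by \eqref{contact}, on such a set they cannot touch $\del\tilde\Omega_{t}$ from inside if $\beta>1$, nor from outside if $\beta<1$.

We first show that
\begin{equation}\label{limsup}
\limsup_{\e\to0}\tilde T_{\e}\leq T_{*}.
\end{equation}
Let $|z^{0}|<1$, $\lambda<1<\beta$, $K=\lambda K_{s_{*}z^{0}_{1}}$ and $g=N|z-z^{0}|^{2}$. Choose $N$ so large that $\{g\leq\beta T_{K}\}\times K\subset\inn\mc K$. Fix $y^{0}$ with $|y^{0}|>2$. For $t\leq\beta W_{K}(y^{0})$ the sets $\{\varphi\leq t\}$ lie in a fixed compact set. They start in $\inn\tilde\Omega_{0}$, and a first contact with $\del\tilde\Omega_{t}$ would have $y\notin K$. So for small $\e$ they remain in $\tilde\Omega_{t}$ as long as the latter exists. Hence the flow reaches $(z^{0},y^{0})$ before time $\beta T_{K}$, and Lemma \ref{Universal} gives
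\[
\tilde T_{\e}\leq\beta T_{K}+c(|y^{0}|-2)^{1-p}.
\]
Let $\e\to0$, then $|y^{0}|\to\infty$, then $\beta,\lambda\to1$ and $z^{0}\to e_{1}$. This proves \eqref{limsup}.

Now let $|\zeta|\leq1-\delta$ and $K=K_{s_{*}\zeta}$. By \eqref{Tstar} we can choose $\beta<1$ with $3\theta:=\beta T_{K}-T_{*}>0$. Put $g=-N(z_{1}-\zeta)^{2}-\theta$, with $N$ so large that $\varphi<0$ on $\mc K$, and hence on $\mc K_{\e}$ for small $\e$. By \eqref{Lambda}, for $t\leq\tilde T_{\e}-\eta$ the sets $\tilde\Omega_{t}$ lie in a compact set independent of $\e$. A first contact with $\{\varphi=t\}$ would again have $y\notin K$. Thus $\varphi<t$ on $\tilde\Omega_{t}$ for these times, if $\e$ is small. By \eqref{limsup} we may assume $\tilde T_{\e}-\eta\leq T_{*}$, and we obtain
\[
\beta W_{K}(y)<\beta T_{K}-\theta\qquad\text{on }\tilde\Omega_{\tilde T_{\e}-\eta}\cap\{N(z_{1}-\zeta)^{2}\leq\theta\}.
\]
This bounds $|y|$ on an interval of values of $z_{1}$ around $\zeta$. Neither the bound nor the interval depends on $\eta$. Finitely many such intervals cover $[-1+\delta,1-\delta]$.
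\end{proof}

A second barrier carries this information up to a bounded time before $T_{\e}$.

\begin{lemma}\label{Sources}
For every neighbourhood $\mc N$ of $\{P,-P\}$ there are $S,C>0$ such that for small $\e$
\[
\Omega_{T_{\e}-S}\subset\mc N\cup\{r\leq C\e\}.
\]
\end{lemma}

\begin{proof}
Let $0<\delta<\frac14$ and take $r_{1}$ from Lemma \ref{Thin}. Write $s=T_{\e}-t$. Then $\frac{d}{dt}\Lambda(s)=c_{2}\Lambda(s)^{p}$ with a constant $c_{2}>0$. Put $N=4^{p}/c_{2}$, and fix a small $\eta$ with $r_{1}/\eta>4^{p}(2r_{1})^{p}$. Choose $S$ so large that $\Lambda(S)<\min(\delta^{3},10^{-2})$ and $N\Lambda(S)^{1/3}\leq\delta$. For $S\leq s\leq\eta\e^{1-p}$ define
\[
\rho=\rho_{0}+\ell^{3},\qquad\rho_{0}=r_{1}\e\Big(2-\frac{s}{\eta\e^{1-p}}\Big),\qquad\ell=\big(|z_{1}|-1+2\delta+N\Lambda(s)^{1/3}\big)_{+}.
\]
We claim that $r<\rho$ on $\Omega_{t}$. For $s=\eta\e^{1-p}$ this follows from Lemma \ref{Thin} where $|z_{1}|\leq1-\delta$, and from \eqref{Lambda} elsewhere.

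At a first contact point $\ell^{3}\leq\rho=r\leq\Lambda(s)\leq10^{-2}$. With primes denoting derivatives in $z_{1}$, we have $|\rho'|\leq3\rho^{2/3}$ and $\rho\rho''\leq6\rho^{4/3}$. So the hypersurface $\{r=\rho\}$ has speed at least $\frac12\del_{t}\rho$ and mean curvature
\[
\frac{1}{\rho(1+\rho'^{2})^{1/2}}-\frac{\rho''}{(1+\rho'^{2})^{3/2}}\geq\frac1{2\rho}.
\]
By \eqref{contact}, $\del_{t}\rho\leq2(2\rho)^{p}\leq4^{p}(\rho_{0}^{p}+\ell^{3p})$. On the other hand
\[
\del_{t}\rho=\frac{r_{1}\e^{p}}{\eta}+Nc_{2}\ell^{2}\Lambda^{p-\frac23}>4^{p}(\rho_{0}^{p}+\ell^{3p}).
\]
This contradiction proves the claim.

Consequently the points of $\Omega_{T_{\e}-S}$ with $r>2r_{1}\e$ satisfy $|z_{1}|>1-3\delta$ and $d<\delta^{3}$. As $\Omega_{0}$ converges to $\{|z|\leq1,\ y=0\}$, these points lie in $\mc N$ if $\delta$ and $\e$ are small.
\end{proof}

\subsection*{Passing to the limit}
By Lemma \ref{Universal}, a subsequence of $v_{\e}$ converges locally uniformly on $\{r>0\}$ to a function $v$. We restrict to this subsequence. The next two lemmas show that the thin part of $\Omega_{t}$ has no influence on $v$.

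\begin{lemma}\label{Limit}
The function $v$ extends continuously to $\R^{n+1}\setminus\{\pm P\}$. It is positive, even in $z_{1}$ and tends to zero at infinity. Moreover
\begin{equation}\label{lsc}
v_{\e}\geq v-o(1)\qquad\text{locally uniformly on }\R^{n+1}\setminus\{\pm P\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be a ball of radius less than $1$, centred on $\{r=0\}$, with $\pm P\notin\bar B$. Let $\chi\in C^{\infty}_{c}(B)$ satisfy $0\leq\chi\leq1$ and $\chi=1$ near the centre. By Lemma \ref{Sources} there are $S$ and $C\geq6$ such that $\Omega_{t_{1}}\cap B\subset\{r\leq C\e\}$, where $t_{1}=T_{\e}-S$. For $a,b\in(0,1)$ and $t\geq t_{1}$ put
\[
g=1+a(\log r-t+t_{1}),\qquad\lpsi=(b\chi g_{+})^{p}.
\]
We have $g\leq1$ in $B$. If $\e$ is small, depending on $a$, then $\lpsi=0$ where $r\leq C\e$, and so $\lpsi=0$ on $M_{t_{1}}$.

Consider a first zero of $\psi-\lpsi$. There \eqref{logr} holds and $H=(b\chi g)^{-1}$, so that $1\leq\chi^{-1}\leq bH$. With $X=\nabla\chi/\chi$ and $Z=\nabla g/g$ we compute
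\begin{align*}
\frac{\tr_{M}D^{2}\lpsi}{\lpsi}&=p\frac{\tr_{M}D^{2}\chi}{\chi}+p\frac{\tr_{M}D^{2}g}{g}+p(p-1)(|X|^{2}+|Z|^{2})+2p^{2}\inpr{X}{Z}\\
&\geq\frac{pa}{g}\frac{\nu_{r}^{2}}{2r^{2}}-\frac{c}{\chi^{2}},
\end{align*}
where $p>1$ was used to absorb the mixed term, and $c$ is independent of $a$ and $b$. Now \eqref{touch} yields
\[
0\geq\Big(\frac1n-cb\Big)H^{2}+\frac{pa}{g}\Big(\frac{H^{p+1}}{p}-2H\frac{|\nu_{r}|}{r}+\frac{\nu_{r}^{2}}{2r^{2}}\Big).
\]
The last bracket is at least $H^{p+1}/p-2H^{2}$, and $H\geq1/b$. So we have a contradiction for a small $b$ which does not depend on $a$.

Thus $|Dv_{\e}|\leq\big(b\chi(1+a\log r-aS)\big)^{-p}$ wherever the expression in brackets is positive. Let $\e\to0$ and then $a\to0$. We find that $|Dv|\leq b^{-p}$ almost everywhere in $\{r>0\}$ near the centre of $B$. As $\{r=0\}$ has codimension two, $v$ has a Lipschitz extension there.

Positivity and decay follow from \eqref{positive} and Lemma \ref{Universal}. By \eqref{monotone} and continuity, $v$ depends only on $z$ and $r$. By $J$-invariance it is therefore even in $z_{1}$. To prove \eqref{lsc} at points $(z,y)$ with $|y|\leq\varrho$, apply \eqref{monotone} to compare with a point $(z,\hat y)$, $|\hat y|=2\varrho$. Then let $\e\to0$ and $\varrho\to0$.
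\end{proof}

\begin{lemma}\label{Needle}
Let $G\subset\R^{n+1}$ be closed, $s_{1}>s_{2}>0$, $\delta>0$, and put $t_{i}=T_{\e}-s_{i}$. For each $\e$ let $U_{t}$, $t_{1}\leq t\leq t_{2}$, be compact regions whose boundaries form a smooth embedded solution of \eqref{flow}, not necessarily connected. Suppose that for every $\varrho>0$ and all small $\e$
\begin{equation}\label{margin}
\bar B_{\delta}(x)\subset U_{t}\quad\text{if }x\in\Omega_{t}\cap G,\ r(x)\geq\varrho,\text{ and }t=t_{1}\text{ or }x\in\del G.
\end{equation}
Then for every $\varrho>0$ and all small $\e$ we have $\Omega_{t_{2}}\cap G\cap\{r\geq\varrho\}\subset U_{t_{2}}$.
\end{lemma}

\begin{proof}
By \eqref{Lambda} there is a constant $r_{0}$ such that $L=\log(r_{0}/r)\geq2$ on $\Omega_{t_{2}}$. Put $\phi=\log L>0$ and $q=|D\phi|=1/(rL)\geq1/r_{0}$. By \eqref{logr}, for $t\leq t_{2}$,
\begin{equation}\label{phi}
\tr_{M}D^{2}\phi\leq-\frac{\nu_{r}^{2}}{2r^{2}L}-\frac{1-\nu_{r}^{2}}{r^{2}L^{2}}\leq-q^{2}\qquad\text{on }M_{t}\cap\{r\geq6\e\}.
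\end{equation}
Let $f(t,x)$ be the distance from $x$ to $\R^{n+1}\setminus U_{t}$. It is nondecreasing in $t$. Let $\mu$ be the affine function with $\mu(t_{1})=\delta^{2}$ and $\mu(t_{2})=\delta^{2}/2$, and note that $m=-\dot\mu>0$ is independent of $\e$. We claim that for every small $a>0$ and all small $\e$, depending on $a$,
\[
Z:=f^{2}+a\phi-\mu>0\qquad\text{on }\Omega_{t}\cap G,\quad t_{1}\leq t\leq t_{2}.
\]
Here $Z=+\infty$ on $\{r=0\}$. This implies the lemma: for small $a$ we have $a\phi\leq\delta^{2}/2$ on $\{r\geq\varrho\}$, and so $f>0$ there.

Where $Z\leq0$ we have $f<\delta$, and $r$ is bounded below by a positive number depending on $a$ but not on $\e$. By \eqref{margin}, for small $\e$ this happens neither at time $t_{1}$ nor on $\del G$. So if the claim fails, $Z$ has a first zero at a time $t>t_{1}$ and a point $x\in\inn G$ with $r\geq6\e$. Since $Z$ is strictly increasing in $t$, the point $x$ belongs to no earlier region, that is, $x\in M_{t}$.

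Let $x'$ be a point nearest to $x$ in the closure of $\R^{n+1}\setminus U_{t}$. The function $|\cdot-x'|^{2}+a\phi$ has a local minimum on $M_{t}$ at $x$. Hence
\begin{equation}\label{first}
2(x'-x)-aD\phi=\lambda\nu,\qquad|\lambda|\leq2f+aq.
\end{equation}

\emph{Case 1: $f\geq\delta/2$.} Then $x'\in\del U_{t}$, with outward normal $\nu'=(x'-x)/f$ and mean curvature $H'>0$. Let both points move with their flows. Near $(x,x')$ and up to time $t$, the function $|x-x'|^{2}+a\phi(x)-\mu$ is nonnegative on the product of the two hypersurfaces, and it vanishes at our point. Its time derivative gives
\begin{equation}\label{time}
\lambda H^{-p}\geq2f(H')^{-p}+m.
\end{equation}
In particular $\lambda>0$. From $|\lambda\nu-2f\nu'|=aq$ we get $|\lambda-2f|\leq aq$ and then $|\nu-\nu'|\leq aq/f$.

Choose orthonormal bases $e_{i}$ and $e'_{i}$ of the two tangent spaces with $e_{i}=e'_{i}$ for $i<n$ and $|e_{n}-e'_{n}|=|\nu-\nu'|$. Add the second derivatives along the pairs of geodesics in the directions $(e_{i},e'_{i})$. This gives
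\[
0\leq\lambda H-2fH'+2|\nu-\nu'|^{2}+a\tr_{M}D^{2}\phi.
\]
For $a\leq\delta^{2}/16$ we have $2|\nu-\nu'|^{2}\leq aq^{2}/2$. So \eqref{phi} and \eqref{first} imply
\[
(2f+aq)H\geq\lambda H\geq2fH'+aq\cdot\frac q2.
\]
Since $H\mapsto H^{-p}$ is decreasing and convex,
\[
\lambda H^{-p}\leq(2f+aq)H^{-p}\leq2f(H')^{-p}+2^{p}aq^{1-p}.
\]
With \eqref{time} we get $m\leq2^{p}ar_{0}^{p-1}$, which is false for small $a$.

\emph{Case 2: $f<\delta/2$.} Then $\phi\geq\delta^{2}/(4a)$. As $q=e^{L}/(r_{0}L)$ and $L=e^{\phi}$, we have $aq\geq\delta$ and $aq^{2}\geq4n$ for small $a$. This time we keep $x'$ fixed, which is allowed because $U_{t}$ increases. The time derivative and the Laplacian of $|\cdot-x'|^{2}+a\phi-\mu$ give
\[
\lambda H^{-p}\geq m,\qquad\lambda H\geq aq^{2}-2n\geq\tfrac12aq^{2}.
\]
By \eqref{first}, $\lambda\leq2aq$, so $H\geq q/4$. Hence $m\leq2\cdot4^{p}ar_{0}^{p-1}$, which is again false for small $a$.
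\end{proof}

By Lemma \ref{Limit}, the number
\[
s_{0}=\max_{\{z_{1}=0\}}v
\]
exists and is positive. We show that the bubbles are round, and that nothing reaches the hyperplane $\{z_{1}=0\}$ before they do.

\begin{prop}\label{Balls}
We have $v>s_{0}$ on $\big(B_{1}(P)\cup B_{1}(-P)\big)\setminus\{\pm P\}$.
\end{prop}

\begin{proof}
We first prove that for $x,x'\notin\{\pm P\}$
\begin{equation}\label{radial}
z_{1}(x)>0,\quad v(x)>s_{0},\quad|x'-P|<|x-P|\quad\Longrightarrow\quad v(x')\geq v(x).
\end{equation}
By continuity we may assume $r(x),r(x')>0$. Let $\mc H$ be the closed half-space which contains $x$ and is bounded by the bisector of $x$ and $x'$, and let $\sigma$ be the reflection in $\del\mc H$. The closed set $G=\mc H\cap\{z_{1}\geq0\}$ contains neither $P$ nor $-P$. Fix $s_{2}\in(s_{0},v(x))$ and $\theta\in(0,s_{2})$, and put $U_{t}=\sigma\Omega_{t+\theta}$.

We check \eqref{margin}. By Lemma \ref{Sources}, for a large $s_{1}$ the condition at $t=t_{1}$ is void. It is also void on $\{z_{1}=0\}$, because $s_{2}>s_{0}$ and the sets $\Omega_{t_{2}}$ are uniformly bounded. By uniform continuity there is $\delta>0$, independent of $\varrho$ and $\e$, such that $v\geq v(\hat x)-\theta/2$ on $\bar B_{\delta}(\hat x)$ for all $\hat x\in\Omega_{t_{2}}\cap G$. We may assume that these balls stay away from $\pm P$. If $\hat x\in\Omega_{t}\cap G\cap\del\mc H$ and $r(\hat x)\geq\varrho$, then $v(\hat x)\geq T_{\e}-t-o(1)$. So \eqref{lsc} gives $\bar B_{\delta}(\hat x)\subset\Omega_{t+\theta}$ for small $\e$. This ball is invariant under $\sigma$, hence it lies in $U_{t}$.

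For small $\e$ we have $x\in\Omega_{t_{2}}$. Lemma \ref{Needle} gives $x'=\sigma x\in\Omega_{t_{2}+\theta}$, and so $v(x')\geq s_{2}-\theta$. Letting $\theta\to0$ and $s_{2}\to v(x)$ proves \eqref{radial}.

Let $R_{0}$ be the supremum of $|x-P|$ over $\{z_{1}>0,\ v>s_{0}\}$, with $R_{0}=0$ if this set is empty. By \eqref{radial} with $x'=0$ we have $R_{0}\leq1$. By \eqref{radial} and symmetry,
\[
\big(B_{R_{0}}(P)\cup B_{R_{0}}(-P)\big)\setminus\{\pm P\}\subset\{v>s_{0}\}\subset\bar B_{R_{0}}(P)\cup\bar B_{R_{0}}(-P).
\]
Suppose that $R_{0}<1$, and fix $R_{1}\in(R_{0},1)$. Choose $\theta\in(0,s_{0})$ so small that a sphere of radius $R_{1}$ needs more than the time $2\theta$ to reach radius $1$. Let $s_{1}=s_{0}+\theta$, $s_{2}=s_{0}-\theta$ and $G=\R^{n+1}$. Let $U_{t}$ be the union of the two expanding balls about $\pm P$ which have radius $R_{1}$ at time $t_{1}$. For small $\e$ we have $v>s_{0}$ on $\Omega_{t_{1}}\cap\{r\geq\varrho\}$, so \eqref{margin} holds with $\delta=R_{1}-R_{0}$. As $U_{t_{2}}$ misses $\{z_{1}=0\}$, Lemma \ref{Needle} gives $v\leq s_{0}-\theta$ on $\{z_{1}=0,\ r>0\}$. By continuity this contradicts the definition of $s_{0}$. Hence $R_{0}=1$.
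\end{proof}

\begin{proof}[Proof of Theorem \ref{Singular}]
Take an $n$-dimensional catenoid with axis $\R P$ and waist in $\{z_{1}=0\}$. Let $\Sigma$ be a compact neighbourhood of the waist in it, with $z_{1}\neq0$ on $\del\Sigma$. We have $B_{1}(\pm P)=\{|x|^{2}<\pm2z_{1}\}$. So after scaling $\Sigma$ by a small factor,
\[
\del\Sigma\subset\big(B_{1}(P)\cup B_{1}(-P)\big)\setminus\{\pm P\}.
\]
By Proposition \ref{Balls}, $\min_{\del\Sigma}v>s_{0}$.

Next, $\min_{\Sigma}v_{\e}=\min_{\del\Sigma}v_{\e}$. Otherwise the minimal hypersurface $\Sigma$ would lie in some $\Omega_{t}$ and touch $M_{t}$ at an interior point, which is impossible because $H>0$ on $M_{t}$. Let $x$ be a point of the waist with $r(x)>0$. Using \eqref{lsc} we obtain
\[
s_{0}\geq v(x)=\lim_{\e\to0}v_{\e}(x)\geq\min_{\del\Sigma}v>s_{0}.
\]
This contradiction shows that the flow is bounded for all small $\e$. It is embedded by Lemma \ref{Embedded}, and $T^{*}<\infty$ by comparison with an enclosed sphere. The statement about $H$ follows from Lemma \ref{Continuation}.
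\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}

For $F=H$ and strictly convex initial hypersurfaces, $p=1$ is an exact threshold. If $p\leq1$, every solution is unbounded by \cite{G90,G14,U90}, and Theorem \ref{Main} describes its asymptotics. If $p>1$, Lemmas \ref{Embedded} and \ref{Continuation} leave two possibilities. Either the conclusions of Theorem \ref{Main} hold, or the speed blows up in a bounded region. Both occur, by Theorems \ref{Existence} and \ref{Singular}. In particular, the assumption $\Gamma=\Gamma_{+}$ in \cite{S16} and the pinching assumption in \cite{KS19} cannot simply be replaced by strict convexity of $M_{0}$.

We do not claim that the constant $\sqrt2$ in Theorem \ref{Existence} (a) is optimal. Theorem \ref{Singular} only shows that some bound on the ratio of the radii is needed. The proof of Theorem \ref{Singular} uses the mean curvature through the harmonicity of $\log r$, and we leave open for which other curvature functions with $\Gamma\neq\Gamma_{+}$ it remains true.

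\end{document}
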